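\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{{\mathbf e}}

\begin{document}
\addtocounter{section}{-1}
\title[Hilbert's twenty-first problem is NP-hard]
{Hilbert's twenty-first problem is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Sigma\subset\P^1$ be a finite set. Hilbert's twenty-first problem asks
whether a representation $\rho:\pi_1(\P^1\setminus\Sigma)\to GL(n,\C)$ is the
monodromy of a differential system of rank $n$ which has logarithmic poles in
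$\Sigma$ and no other poles. If it is, we call $\rho$ {\it Fuchsian}. This is
the case if one local monodromy is diagonalizable (J.~Plemelj \cite{Pl}), if
$n=2$ (W.~Dekkers \cite{Dek}), or if $\rho$ is irreducible (A.A.~Bolibruch
\cite{B1}, V.P.~Kostov \cite{K}). Bolibruch found representations which are not
Fuchsian and described all of them for $n=3$ \cite{AB}. A.I.~Gladyshev \cite{G}
treated $n=4$.

Since then, the problem has been to recognize the Fuchsian representations in
arbitrary rank. Bolibruch \cite{B2} gave a necessary condition and a sufficient
one, the existence of a semistable, respectively stable, logarithmic connection
of degree $0$ with monodromy $\rho$. I.V.~Vyugin \cite{V} showed how to test
these conditions. The same question comes up in computations, where one is given
a regular singular system and looks for a {\it Fuchsian form} of it, that is, a
system with only logarithmic poles and no new singular points, obtained by a
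gauge transformation $T\in GL(n,\C(z))$. A.~Lauder asked for an algorithm under
the name ``Fuchsian Basis Problem'' (\cite{La}, section 7), and R.N.~Lee pointed
out the decision problem in his work on Feynman integrals (\cite{Le}, section
2). Lee and A.A.~Pomeransky \cite{LP} solved it when nonresonant exponents are
prescribed in advance.

We prove in this note that there is no efficient criterion, unless
${\rm P}={\rm NP}$. This is so already for three singular points and triangular
monodromy.

\begin{thm}\label{main}
Let $\Sigma=\{1,-1,\infty\}$. Each of the following problems is {\rm NP}-hard
under deterministic polynomial time many-one reductions.
\begin{list}{}{}
\item[(i)] Given upper triangular matrices $M_1,M_{-1}\in GL(n,\Q)$, decide
whether the representation with these monodromies around $1$ and $-1$ is
Fuchsian.
\item[(ii)] The same for matrices $M_1,M_{-1}\in GL(n,\Z)$, not necessarily
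triangular.
\item[(iii)] Given a regular singular system
\begin{equation}\label{system}
\frac{dy}{dz}=\Big(\frac{A_1}{z-1}+\frac{A_{-1}}{z+1}+B\Big)y
\end{equation}
with upper triangular matrices $A_1,A_{-1},B$ over $\Q$, decide whether it has
a Fuchsian form.
\end{list}
\end{thm}

In particular, unless ${\rm NP}={\rm coNP}$, no collection of obstructions with
certificates verifiable in polynomial time accounts for all counterexamples to
Hilbert's problem. For finding the gauge transformation, there is an exponential
lower bound which needs no hypothesis from complexity theory.

\begin{thm}\label{large}
For each $m\geq 1$ there is a regular singular upper triangular system
\eqref{system} over $\Q$ of rank $6m+6$, computable in time polynomial in $m$,
with the following properties. It has a Fuchsian form. In every Fuchsian form,
two eigenvalues of the residue at $z=1$ differ by at least $2^m/5m$. For every
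$T$ leading to a Fuchsian form, $T$ or $T^{-1}$ has a pole at $z=1$ of order at
least $2^m/10m-1/2$.
\end{thm}

The proofs rest on Bolibruch's observation that exponents decrease along a
Jordan block, while subbundles of a trivial bundle have nonpositive degree
\cite{AB}. We use it in the form given by H.~Esnault and C.~Hertling (\cite{EH},
section 1). Applied to a palindromic extension, it forces an arbitrary list of
representations to have common exponents. Representations of rank one then
impose linear equations on these exponents, and one of rank three imposes the
condition that two integers are not both odd. This suffices to encode
satisfiability.

Both theorems are lower bounds. We give no decision algorithm, and we do not
know whether the problems in theorem \ref{main} belong to NP.

\section{Palindromic extensions}

We fix some terminology, and write $\e(x)=e^{2\pi\sqrt{-1}x}$.
\begin{list}{}{}
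\item[(1.A)] $\Sigma=\{1,-1,\infty\}$ and $U=\P^1\setminus\Sigma$. The group
$\pi_1(U)$ is free on loops around $1$ and $-1$. Thus a local system $V$ on $U$
is given by two invertible matrices $M_1,M_{-1}$, and its monodromy around
$\infty$ is $(M_1M_{-1})^{-1}$. A matrix is {\it cyclic} if it has a cyclic
vector, or equivalently one Jordan block for each eigenvalue. $V$ is {\it
locally cyclic} if its three local monodromies are cyclic.

\item[(1.B)] A {\it realization} of $V$ is a vector bundle $E$ on $\P^1$ with a
connection $\nabla:E\to\Omega^1(\log\Sigma)\otimes E$ whose horizontal sections
on $U$ form $V$. So $V$ is Fuchsian if and only if it has a realization with $E$
trivial. In a local frame and a coordinate $u$ at $p\in\Sigma$, horizontal
sections satisfy $u\,dy/du=(R_p+O(u))y$. We call $R_p$ the {\it residue}, and
its eigenvalues $x$ the {\it exponents} at $p$. The numbers $\e(x)$ are the
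eigenvalues of the local monodromy. By the residue theorem, $\deg E$ is the sum
of all exponents at all points.

\item[(1.C)] A {\it branch} is a triple $\ell=(\ell_p)_{p\in\Sigma}$ of set
theoretic sections $\ell_p:\C/\Z\to\C$. By Deligne (\cite{Del}, II.5.4), $V$ has
a unique realization $V(\ell)$ whose exponents at each $p$ are values of
$\ell_p$, and the functor $V\mapsto V(\ell)$ is exact.

\item[(1.D)] $V$ is a {\it palindromic extension} of a list $V_1,\ldots,V_N$ of
local systems if it has a filtration
$0=W_0\subset W_1\subset\ldots\subset W_{2N}=V$ whose successive quotients are
$$
V_1,\ldots,V_N,V_N,\ldots,V_1 .
$$
\end{list}

\begin{thm}\label{pal}
Let $V$ be a locally cyclic palindromic extension of $V_1,\ldots,V_N$. The
realizations of $V$ with trivial bundle are exactly the $V(\ell)$, where $\ell$
is a branch for which all the bundles $V_1(\ell),\ldots,V_N(\ell)$ are trivial.
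\end{thm}

We need Levelt's description of the exponents (\cite{Lev}, see also \cite{AB},
chapter 2). Let $E$ be a realization of $V$ and $p\in\Sigma$. For $x\in\C$, let
$V^x$ be the space of multivalued horizontal sections near $p$ which are finite
sums
$$
u^x\sum_k h_k(\log u)^k
$$
with holomorphic sections $h_k$ of $E$ at $p$. It is a monodromy invariant
subspace of the generalized eigenspace for $\e(x)$. The spaces $V^{x+j}$,
$j\in\Z$, decrease from this whole generalized eigenspace to $0$, and
\begin{equation}\label{levelt}
\dim V^x/V^{x+1}=\text{the multiplicity of $x$ as an exponent at $p$.}
\end{equation}
The next lemma is the known local ingredient (\cite{AB}; \cite{EH}, lemma 1.2).

\begin{lem}\label{local}
Let $E$ be a realization of a locally cyclic $V$, let $W\subset V$ be a local
subsystem, and let $F\subset E$ be the subbundle extending $W\otimes\sO_U$. Fix
$p\in\Sigma$ and $\gamma\in\C/\Z$. Let $x_1,\ldots,x_t$ be the exponents of $E$
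at $p$ in the class $\gamma$, numbered so that the integers $x_i-x_{i+1}$ are
nonnegative. If $\e(\gamma)$ has multiplicity $k$ in the monodromy of $W$ around
$p$, then the exponents in the class $\gamma$ are $x_1,\ldots,x_k$ for $F$, and
$x_{k+1},\ldots,x_t$ for $E/F$.
\end{lem}

\begin{proof}
As $F$ is a subbundle, $\nabla$ induces logarithmic connections on $F$ and
$E/F$, and $W^x=W\cap V^x$. The invariant subspaces of a Jordan block form a
chain. Hence $\dim W^x=\min(k,\dim V^x)$ for $x\in\gamma$. Now \eqref{levelt}
gives the exponents of $F$. The remaining ones belong to $E/F$.
\end{proof}

\begin{proof}[Proof of theorem \ref{pal}]
If all $V_j(\ell)$ are trivial, then $V(\ell)$ is an iterated extension of
trivial bundles. It is trivial because $H^1(\P^1,\sO)=0$.

Conversely, let $E$ be a realization with trivial bundle, and let
$F_j\subset E$ be the subbundle defined by $W_j$. For $j\leq N$, the local
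monodromies of $W_j$ and of $V/W_{2N-j}$ have the same eigenvalues with the same
multiplicities. By lemma \ref{local}, in each class at each point $F_j$ has the
first $k$ exponents of $E$ and $E/F_{2N-j}$ has the last $k$, for the same $k$.
Together with the triviality of $E$ this gives
$$
0\geq\deg F_j\geq\deg(E/F_{2N-j})\geq 0 .
$$
So all of $F_1,\ldots,F_{2N}$ have degree $0$. A subbundle of degree $0$ of a
trivial bundle on $\P^1$ is trivial, with trivial quotient. Thus all
$F_j/F_{j-1}$ are trivial.

Now take $j=N$. Then $t=2k$ in every class, and
$$
0=\deg F_N-\deg(E/F_N)=\sum_{p,\gamma}\ \sum_{i=1}^{k}(x_i-x_{2k+1-i}) .
$$
All terms are nonnegative integers, so $x_1=\ldots=x_{2k}$ in every class. This
means that $E=V(\ell)$ for some branch $\ell$. By exactness,
$F_j/F_{j-1}=V_j(\ell)$ for $j\leq N$.
\end{proof}

\section{Some representations of rank one and three}

The lists to which theorem \ref{pal} will be applied are made of the following
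local systems.

\medskip\noindent
{\bf (2.A)} For $\alpha,\beta\in\C/\Z$, let $L(\alpha,\beta)$ be the local
system of rank one with $M_1=\e(\alpha)$ and $M_{-1}=\e(\beta)$. Then
$$
\deg L(\alpha,\beta)(\ell)=
\ell_1(\alpha)+\ell_{-1}(\beta)+\ell_\infty(-\alpha-\beta).
$$

\medskip\noindent
{\bf (2.B)} Let $S\subset\C/\Z$ be a finite set containing $0$. We denote by
$\sL(S)$ the list of the $2|S|-1$ local systems $L(\gamma,0)$ and $L(0,\gamma)$,
$\gamma\in S$. A {\it lift} of $S$ is a map $\lambda:S\to\C$ with
$\lambda(\gamma)\in\gamma$ and $\lambda(0)=0$. A branch $\ell$ {\it belongs to}
$\lambda$ if
$$
\ell_1(\gamma)=\ell_{-1}(\gamma)=-\ell_\infty(-\gamma)=\lambda(\gamma)
\qquad\text{for all }\gamma\in S .
$$
For every lift there is such a branch, and $L(\ell)$ is then trivial for all $L$
in $\sL(S)$.

Conversely, let $\ell$ be a branch for which these line bundles are trivial. The
member $L(0,0)$ shows that the three integers $\ell_p(0)$ have sum $0$.
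Replacing $\ell_p$ by $\ell_p-\ell_p(0)$ therefore twists each bundle $V(\ell)$
by a line bundle of degree $0$, and does not change its isomorphism class. By
(2.A), the new branch belongs to a lift of $S$.

If $\ell$ belongs to $\lambda$, and if $\alpha,\beta,\alpha+\beta\in S$, then
\begin{equation}\label{add}
\deg L(\alpha,\beta)(\ell)=\lambda(\alpha)+\lambda(\beta)-\lambda(\alpha+\beta).
\end{equation}
For $\alpha,2\alpha\in S$ we put
$$
d(\alpha)=2\lambda(\alpha)-\lambda(2\alpha)=\deg L(\alpha,\alpha)(\ell)\in\Z .
$$

\medskip\noindent
{\bf (2.C)} Let $\alpha_0,\alpha_1,\alpha_2\in\C/\Z$ be such that
$2\alpha_0,2\alpha_1,2\alpha_2$ are pairwise distinct. With $q_i=\e(\alpha_i)$,
define $G(\alpha_0,\alpha_1,\alpha_2)$ by
$$
M_1=\begin{pmatrix}q_0&0&0\\0&q_1&0\\0&0&q_2\end{pmatrix},\qquad
M_{-1}=\begin{pmatrix}q_0&1&1\\0&q_1&0\\0&0&q_2\end{pmatrix}.
$$
Each of its local monodromies has three distinct eigenvalues.

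\begin{prop}\label{parity}
Let $G=G(\alpha_0,\alpha_1,\alpha_2)$, and assume that $S$ contains all
$\alpha_i$ and $2\alpha_i$. Let $\ell$ belong to a lift $\lambda$ of $S$, and put
$d_i=d(\alpha_i)$. Then $G(\ell)$ is trivial if and only if
$$
d_0+d_1+d_2=0,\qquad d_1\geq0,\qquad d_2\geq 0,\qquad d_1d_2\ \text{is even}.
$$
\end{prop}

We reduce this to a problem of Hermite--Pad\'e approximation. For the relation
between such problems and integral shifts of exponents, see \cite{MT}. The lemma
needed is a form of the known normality of the Jacobi--Pi\~neiro system
(\cite{Pi}, \cite{BCV}). We write $(b)_k=b(b+1)\cdots(b+k-1)$.

\begin{lem}\label{det}
Let $s>0$, and let $b_1,b_2\in\C$ be such that none of $b_1$, $b_2$, $b_1-s$,
$b_2-s$, $b_1-b_2$ is an integer. Put $w_k(b)=(s)_k/(b)_k$. Then for
$n_1,n_2\geq0$ and $\nu=n_1+n_2$, the $\nu$ vectors
$$
\big(w_{j+l}(b_i)\big)_{0\leq j<\nu}\in\C^\nu,\qquad i=1,2,\quad 0\leq l<n_i,
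$$
are linearly independent.
\end{lem}

\begin{proof}
One has
$$
w_k(b)-w_{k+1}(b)=\frac{b-s}{b}\,w_k(b+1).
$$
Taking iterated differences in $l$, we may therefore replace the given vectors
by the vectors $(w_j(b))_{0\leq j<\nu}$, where $b$ runs through the $\nu$
distinct numbers $b_i+l$. Divide the $j$-th coordinate by $(s)_j$, and multiply
the vector of $b$ by $(b)_{\nu-1}$. The entry becomes
$(b+j)\cdots(b+\nu-2)$, a monic polynomial in $b$ of degree $\nu-1-j$. Up to
sign, the determinant is now a Vandermonde determinant.
\end{proof}

\begin{proof}[Proof of proposition \ref{parity}]
Let $L_i=L(\alpha_i,\alpha_i)$. There is an exact sequence
\begin{equation}\label{ext}
0\to L_0\to G\to L_1\oplus L_2\to 0 .
\end{equation}
So $E=G(\ell)$ has degree $d_0+d_1+d_2$, and has quotient line bundles of degrees
$d_1$ and $d_2$. The first three conditions are thus necessary, and we assume
them from now on. Then $E$ is trivial if and only if $H^0(\P^1,E(-\infty))=0$.

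We begin by writing down a differential system for $G$. For $i=1,2$ the local
system $L_0\otimes L_i^{-1}$ is nontrivial, and $U$ has Euler characteristic
$-1$. So ${\rm Ext}^1(L_i,L_0)=H^1(U,L_0\otimes L_i^{-1})$ has dimension one.
Both components of the class of \eqref{ext} are nonzero, because the eigenvector
of $M_1$ for $q_i$ is not an eigenvector of $M_{-1}$. Hence every extension
\eqref{ext} with two nonzero components is isomorphic to $G$.

Put $a_i=\lambda(\alpha_i)$, and $c_i=a_i-a_0$ for $i=1,2$. None of $2c_1$,
$2c_2$, $2(c_1-c_2)$ is an integer. Consider the system
\begin{equation}\label{model}
\frac{dy}{dz}=\frac{1}{z^2-1}
\begin{pmatrix}2a_0z&1&1\\0&2a_1z&0\\0&0&2a_2z\end{pmatrix}y
\end{equation}
on the trivial bundle with basis $e_0,e_1,e_2$. It has logarithmic poles, with
exponents $a_i$ at $\pm1$ and $-2a_i$ at $\infty$, and its local system is an
extension \eqref{ext}. The section $(z^2-1)^{a_i}(e_i+f_ie_0)$ is horizontal if
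and only if
\begin{equation}\label{inhom}
(z^2-1)f_i'+2c_izf_i=1 .
\end{equation}
As the singularities are regular, the vanishing of the $i$-th component of the
extension class would give a rational solution $f_i$ without poles in $U$. A
pole of $f_i$ at $\pm1$ gives a pole of the left hand side, as $c_i\notin\Z$. For
a polynomial $f_i$ of degree $k\geq 0$, the left hand side has degree $k+1$, as
$2c_i\notin\Z$. So there is no such solution, and the local system of
\eqref{model} is $G$. By uniqueness in (1.C), $e_0,e_1,e_2$ is a frame of $E$ on
$\P^1\setminus\{\infty\}$.

Next we describe $E$ at $\infty$. Equation \eqref{inhom} has the solution
$$
f_i=\sum_{k\geq0}\mu_{i,k}z^{-2k-1},\qquad
\mu_{i,k}=\frac{1}{2c_i-1}\cdot\frac{(1/2)_k}{(3/2-c_i)_k},
$$
convergent for $|z|>1$. Indeed, \eqref{inhom} amounts to $(2c_i-1)\mu_{i,0}=1$
and $(2k+1-2c_i)\mu_{i,k}=(2k-1)\mu_{i,k-1}$ for $k\geq1$. In the frame
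$$
z^{d_0}e_0,\qquad z^{d_1}(e_1+f_1e_0),\qquad z^{d_2}(e_2+f_2e_0)
$$
the connection is diagonal and logarithmic, with exponents
$d_i-2a_i=\ell_\infty(-2\alpha_i)$. So this is a frame of $E$ at $\infty$.

Let $d=d_1+d_2=-d_0$. The sections of $E(-\infty)$ are now seen to be the sums
$P_0e_0+P_1e_1+P_2e_2$ with polynomials $P_i$ such that
$$
\deg P_1<d_1,\qquad \deg P_2<d_2,\qquad P_0-f_1P_1-f_2P_2=O(z^{-d-1}).
$$
Here $P_0$ is determined by $P_1$ and $P_2$, and the coefficients of
$z^{-1},\ldots,z^{-d}$ in $f_1P_1+f_2P_2$ have to vanish. With
$P_i=\sum_lp_{i,l}z^l$, this reads
$$
\sum_{i=1,2}\ \sum_{\substack{0\leq l<d_i\\ l\equiv j\ (2)}}
\mu_{i,(j+l)/2}\ p_{i,l}=0,\qquad 0\leq j<d .
$$
These equations split according to the parity $\epsilon\in\{0,1\}$ of $j$ and
$l$. The even part has $\lceil d_1/2\rceil+\lceil d_2/2\rceil$ unknowns and
$\lceil d/2\rceil$ equations. The odd part has
$\lfloor d_1/2\rfloor+\lfloor d_2/2\rfloor$ unknowns and $\lfloor d/2\rfloor$
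equations.

If $d_1$ and $d_2$ are odd, the even part has more unknowns than equations, and
$E$ is not trivial. Otherwise both parts are square. For $j=2j'+\epsilon$ and
$l=2l'+\epsilon$, the coefficient of $p_{i,l}$ is
$\mu_{i,\epsilon}\,w_{j'+l'}(b_i)$, where $s=1/2+\epsilon$,
$b_i=3/2+\epsilon-c_i$ and $\mu_{i,\epsilon}\neq0$. Lemma \ref{det} applies and
shows that all $p_{i,l}$ vanish. So $E$ is trivial.
\end{proof}

\section{The proof of theorem \ref{main} for representations}

Let $\Phi$ be a Boolean formula in conjunctive normal form, with $m$ clauses of
three literals each. Deciding whether such a formula is satisfiable is
NP-complete (\cite{GJ}, theorem 3.1). A {\it position} is a pair $o=(j,i)$ with
$1\leq j\leq m$ and $1\leq i\leq3$. It carries the $i$-th literal of the $j$-th
clause. A {\it conflict} is a pair of positions which carry a variable and its
negation. Let $\{o_t,o_t'\}$, $1\leq t\leq r$, be the conflicts.

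Put $K=8m+2r$, and let $\tau\in\C$ satisfy
\begin{equation}\label{tau}
k\tau\notin\tfrac12\Z\qquad\text{for }k=1,\ldots,2K .
\end{equation}
We consider the classes in $\C/\Z$ of the numbers
\begin{equation}\label{classes}
\begin{gathered}
\alpha_{j1}=(4j-3)\tau,\qquad \alpha_{j2}=(4j-1)\tau,\qquad
\alpha_{j3}=(8j-4)\tau+\tfrac12,\\
\beta_t=(4m+2t-1)\tau .
\end{gathered}
\end{equation}
Note that $\alpha_{j3}=\alpha_{j1}+\alpha_{j2}+\frac12$. Let $S$ consist of $0$,
these classes, and their doubles.

The $1+2(3m+r)$ classes just listed are pairwise distinct. Indeed, the
coefficients of $\tau$ in \eqref{classes} are distinct integers between $1$ and
$K$. By \eqref{tau}, the only coincidence to be excluded is between a class with
an even coefficient $2k$ and the double of a class with coefficient $k$. The
former is some $\alpha_{j3}$, and the two differ by $\frac12$.

Let $\sL(\Phi,\tau)$ be the list formed by
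\begin{list}{}{}
\item[(a)] the members of $\sL(S)$,
\item[(b)] $L(2\alpha_{j1},2\alpha_{j2})$ for $1\leq j\leq m$,
\item[(c)] $G(\beta_t,\alpha_{o_t},\alpha_{o'_t})$ for $1\leq t\leq r$.
\end{list}
The sum of the ranks is $O(m^2)$.

\begin{thm}\label{sat}
A locally cyclic palindromic extension of $\sL(\Phi,\tau)$ is Fuchsian if and
only if $\Phi$ is satisfiable.
\end{thm}

\begin{proof}
Combine theorem \ref{pal}, (2.B) and proposition \ref{parity}. The extension is
Fuchsian if and only if there is a lift $\lambda$ of $S$ such that for all $j$
\begin{equation}\label{clause}
\lambda(2\alpha_{j1})+\lambda(2\alpha_{j2})=\lambda(2\alpha_{j3}),
\end{equation}
and such that for all $t$, with the abbreviation $d_o=d(\alpha_o)$,
\begin{equation}\label{conflict}
d(\beta_t)+d_{o_t}+d_{o_t'}=0,\qquad d_{o_t},d_{o'_t}\geq0,\qquad
d_{o_t}d_{o'_t}\ \text{is even}.
\end{equation}

Suppose that $\lambda$ exists. By \eqref{clause},
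$$
d_{j1}+d_{j2}-d_{j3}=
2\big(\lambda(\alpha_{j1})+\lambda(\alpha_{j2})-\lambda(\alpha_{j3})\big),
$$
and the right hand side is an odd integer. So every clause has a position $o$
with $d_o$ odd. By \eqref{conflict}, no two such positions are in conflict. The
literals at these positions can therefore be made true simultaneously, and this
satisfies $\Phi$.

Suppose that an assignment satisfies $\Phi$. Select in each clause one position
with a true literal. Put $\delta_o=1$ for the selected positions and
$\delta_o=0$ for the others. Choose arbitrary representatives
$\lambda(\alpha_{j1})$, $\lambda(\alpha_{j2})$, $\lambda(\beta_t)$, and set
\begin{align*}
\lambda(\alpha_{j3})&=\lambda(\alpha_{j1})+\lambda(\alpha_{j2})
+\tfrac12(\delta_{j3}-\delta_{j1}-\delta_{j2}),\\
\lambda(2\alpha_o)&=2\lambda(\alpha_o)-\delta_o,\\
\lambda(2\beta_t)&=2\lambda(\beta_t)+\delta_{o_t}+\delta_{o'_t}.
\end{align*}
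With $\lambda(0)=0$ this defines a lift, since the classes involved are distinct
and $\delta_{j3}-\delta_{j1}-\delta_{j2}=\pm1$. It satisfies \eqref{clause}, and
$d_o=\delta_o$. Two true literals are never in conflict, so \eqref{conflict}
holds as well.
\end{proof}

It remains to construct the extension efficiently.

\begin{lem}\label{construct}
Fix a number field $k\subset\C$. Let $V_1,\ldots,V_N$ be local systems of rank
at most $3$, given by upper triangular matrices over $k$, and such that no local
monodromy has a multiple eigenvalue. Then one can compute in polynomial time
upper triangular matrices $M_1,M_{-1}$ over $k$ which define a locally cyclic
palindromic extension of $V_1,\ldots,V_N$.
\end{lem}

\begin{proof}
First let $B_1,\ldots,B_{2N}$ be triangular matrices over $k$, where $B_j$ has
size $n_j\leq3$ and simple eigenvalues. We construct a cyclic block upper
triangular matrix $C$ with these diagonal blocks. The sum $v_j$ of a basis of
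eigenvectors is a cyclic vector of $B_j$. Let $\varphi_j$ be the last coordinate
for the basis $v_j,B_jv_j,\ldots,B_j^{n_j-1}v_j$. Put the map
$v\mapsto\varphi_j(v)v_{j-1}$ in the block $(j-1,j)$, and $0$ in the other blocks
off the diagonal. Then
$$
C^iv_j=B_j^iv_j\quad(i<n_j),\qquad C^{n_j}v_j=B_j^{n_j}v_j+v_{j-1},
$$
where $v_0=0$. A $C$-invariant subspace containing $v_j$ thus contains the
$j$-th summand and $v_{j-1}$. So $v_{2N}$ is a cyclic vector of $C$.

Now let $n$ be twice the sum of the ranks of the $V_j$. Consider the pairs
$(M_1,M_{-1})$ of block upper triangular $n\times n$ matrices whose diagonal
blocks are those of $V_1,\ldots,V_N,V_N,\ldots,V_1$. They form an affine space
over $k$, and each of them defines a palindromic extension. The first paragraph
gives a point of this space where $M_1$ is cyclic, and one where $M_{-1}$ is
cyclic. It also gives one where $M_1M_{-1}$ is cyclic: take $M_1$ block
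diagonal, take a cyclic $C$ with the diagonal blocks prescribed for the product,
and put $M_{-1}=M_1^{-1}C$.

By interpolation, choose a polynomial map $t\mapsto(M_1(t),M_{-1}(t))$ of degree
at most $2$ which passes through these three points at $t=0,1,2$. Let $C(t)$ be
one of $M_1(t)$, $M_{-1}(t)$, $M_1(t)M_{-1}(t)$. It is cyclic if and only if
$1,C(t),\ldots,C(t)^{n-1}$ are linearly independent. One of the minors expressing
this is a nonzero polynomial in $t$, of degree at most $2n(n-1)$. Hence all three
matrices are cyclic for some $t\in\{1,\ldots,6n^2\}$. All numbers which occur
have polynomial size, and such a $t$ is found by computing ranks.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} {\rm (i)} and {\rm (ii)}]
Take $\tau=\log 2/2\pi\sqrt{-1}$, which satisfies \eqref{tau}. The entries of
the matrices in $\sL(\Phi,\tau)$ are then $0$ or $\pm2^k$ with $0\leq k\leq2K$.
Lemma \ref{construct} and theorem \ref{sat} give (i).

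For (ii), replace $2$ by the unit $q=(3+\sqrt5)/2$, and let $V$ be the extension
given by lemma \ref{construct} over $\Q(\sqrt5)$. The Galois conjugate of $q$ is
$q^{-1}$. So the Galois conjugate $V'$ of $V$ is a locally cyclic palindromic
extension of $\sL(\Phi,-\tau)$. Put
$$
W=V\otimes L(\tau,\tau),\qquad W'=V'\otimes L(-\tau,-\tau).
$$
A local system of rank one has a realization of degree $0$, so twisting by it
does not affect the property of being Fuchsian. By theorem \ref{sat}, each of
$W$ and $W'$ is Fuchsian if and only if $\Phi$ is satisfiable.

The two matrices of $W$ are upper triangular with units of $\Z[q]$ on the
diagonal. Let $D$ be a common denominator of their entries. Conjugation by a
diagonal matrix multiplies the entry $(i,j)$ by $D^{j-i}$, and moves them into
$GL(n,\Z[q])\subset GL(2n,\Z)$. These two integral matrices of size $2n$ are
computed in polynomial time, and their complex local system is $W\oplus W'$.

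At $\pm1$, the monodromy eigenvalues of $W$ have absolute value $>1$ and those
of $W'$ have absolute value $<1$. At $\infty$ the opposite holds. A logarithmic
connection splits locally according to the classes of its exponents modulo $\Z$.
Hence every realization of $W\oplus W'$ is the direct sum of realizations of $W$
and $W'$, as in the proof of \cite{EH}, theorem 3.1. A direct sum of bundles is
trivial if and only if both summands are. So $W\oplus W'$ is Fuchsian if and
only if $\Phi$ is satisfiable.
\end{proof}

\begin{rem}
Bolibruch's necessary condition holds for all the extensions $V$ in theorem
\ref{sat}, whether $\Phi$ is satisfiable or not. Select the first position of
each clause, and define $\lambda$ as in the second half of the proof. For a
branch $\ell$ belonging to $\lambda$, all members of the list give bundles of
degree $0$. The nonzero proper subconnections of a member $G(\ell)$ have degrees
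$-d_1-d_2$, $-d_1$ and $-d_2$, which are nonpositive. So $V(\ell)$ is semistable
of degree $0$ as a connection.
\end{rem}

\section{Differential systems}

The analogue of lemma \ref{construct} for systems needs a restriction on the
degrees.

\begin{lem}\label{construct2}
Let $\ell$ be a branch, and let $V_1,\ldots,V_N$ be local systems of ranks
$n_j\leq3$. Assume that $V_j(\ell)$ is given as the bundle
$\sO(k_j\cdot\infty)^{n_j}$ with an upper triangular system \eqref{system} over
$\Q$ with $B=0$, and that none of its three residues has a multiple eigenvalue.
Assume also that $|k_i-k_j|\leq1$ for all $i,j$. Then one can compute in
polynomial time a regular singular upper triangular system \eqref{system} over
$\Q$ whose local system is a locally cyclic palindromic extension of
$V_1,\ldots,V_N$, and whose exponents at $\pm1$ are values of $\ell_{\pm1}$.
\end{lem}

\begin{proof}
Extend the list by $V_{2N+1-j}=V_j$, and put $E=\bigoplus_{j=1}^{2N}V_j(\ell)$.
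Consider the block upper triangular systems over $\Q$ which have the given
diagonal blocks, and whose block $(i,j)$, $i<j$, has entries
$$
\frac{P(z)}{z^2-1},\qquad P\in\Q[z],\quad \deg P\leq 1+k_i-k_j .
$$
They form an affine space. They are of the shape \eqref{system}, because
$1+k_i-k_j\leq2$, and they define logarithmic connections on $E$.

Such an entry contributes $\pm P(\pm1)/2$ to the residue at $\pm1$. To the
residue at $\infty$ it contributes the coefficient of $z^{1+k_i-k_j}$ in $-P$.
Since $1+k_i-k_j\geq0$, the blocks above the diagonal of any one of the three
residues can be prescribed arbitrarily. So the first paragraph of the proof of
lemma \ref{construct} gives, for each $p\in\Sigma$, a point of the affine space
where $R_p$ is cyclic. Its last paragraph then gives in polynomial time a point
where all three residues are cyclic.

The exponents at $p$ are values of $\ell_p$, so no two differ by a nonzero
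integer. The local monodromy is therefore conjugate to
$\exp(2\pi\sqrt{-1}R_p)$, and it is cyclic.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} {\rm (iii)}]
Take $\tau=1/(2K+1)$, which satisfies \eqref{tau}. Let $\lambda^0$ be the lift
of $S$ which represents the classes \eqref{classes} by the rational numbers
written there, and their doubles by twice these numbers. Let $\ell^0$ be a branch
belonging to $\lambda^0$.

By \eqref{add}, the bundle $L(\alpha,\beta)(\ell^0)$ has degree $0$ for the
members (a) of $\sL(\Phi,\tau)$, and degree $-1$ for the members (b). It is
$\sO$, respectively $\sO(-\infty)$, with the equation
$$
\frac{dy}{dz}=\Big(\frac{\lambda^0(\alpha)}{z-1}
+\frac{\lambda^0(\beta)}{z+1}\Big)y .
$$
For a member (c) all $d_i$ vanish, and $G(\ell^0)$ is the trivial bundle with
the system \eqref{model}. So lemma \ref{construct2} applies.

Regular singular systems with isomorphic local systems are related by a
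rational gauge transformation. Hence the system obtained has a Fuchsian form if
and only if its local system $V$ is Fuchsian. By theorem \ref{sat}, this happens
if and only if $\Phi$ is satisfiable.
\end{proof}

\begin{rem}
The same holds if one allows only $T\in GL(n,\Q(z))$. Indeed, all exponents in
this proof are rational. By uniqueness, $V(\ell)$ is then invariant under the
automorphisms of $\C$, and its space of global sections has a basis over $\Q$.
\end{rem}

\section{Systems with large exponents}

Here the representations of rank one suffice.

\begin{proof}[Proof of theorem \ref{large}]
Let $t\geq1$ be minimal with $2\cdot3^{t-1}>m$, and let $M=3^t$. Then
$3\leq M\leq5m$. As $2$ has order $2\cdot3^{t-1}$ modulo $M$, the classes
$$
\gamma_j=2^j/M\in\Q/\Z,\qquad 0\leq j\leq m,
$$
are distinct and nonzero. Let $S=\{0,\gamma_0,\ldots,\gamma_m\}$. We take the
list formed by $\sL(S)$ and by $L(\gamma_j,\gamma_j)$, $0\leq j<m$. It has $3m+3$
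members.

Let $\lambda^0$ be the lift of $S$ with values in $[0,1)$. For a branch belonging
to it, all members give line bundles of degree $0$ or $1$, by \eqref{add}. So
lemma \ref{construct2} yields a system \eqref{system} of rank $6m+6$, with
exponents at $z=1$ in $[0,1)$. Let $V$ be its local system.

By theorem \ref{pal} and (2.B), the Fuchsian forms of the system are given by
the $V(\ell)$ for which the branch $(\ell_p-\ell_p(0))_p$ belongs to a lift
$\lambda$ with
$$
\lambda(\gamma_{j+1})=2\lambda(\gamma_j),\qquad 0\leq j<m .
$$
Such a lift exists, for example $\lambda(\gamma_j)=2^j/M$. For any of them, the
exponents $\ell_1(\gamma_m)$ and $\ell_1(0)$ of $V(\ell)$ satisfy
\begin{equation}\label{gap}
|\ell_1(\gamma_m)-\ell_1(0)|=2^m|\lambda(\gamma_0)|\geq 2^m/M\geq2^m/5m .
\end{equation}

Finally, suppose that $T$ leads to a Fuchsian form, and that $T$ and $T^{-1}$
have poles of order at most $k$ at $z=1$. Denote Levelt's spaces at $z=1$ by
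$V^x$ for the given system and by $\tilde V^x$ for the Fuchsian form. Then
$V^{x+k}\subset\tilde V^x\subset V^{x-k}$. By \eqref{levelt}, the exponents of
the Fuchsian form at $z=1$ lie in $[-k,k+1)$. So \eqref{gap} gives
$2k+1>2^m/5m$.
\end{proof}

\begin{rem}
The reduction procedure of \cite{Le} composes elementary transformations, called
balances, which together with their inverses have only simple poles. By theorem
\ref{large}, any procedure of this kind needs exponentially many steps to bring
these systems to a Fuchsian form, however the steps are chosen.
\end{rem}

\end{document}
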